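\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\noindent{\bf Proof}\par}{ (QED)\par\medskip}

\begin{document}

\title{\sc Quasiconformal Mappings and Transcendental Solutions of the Dispersionless KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions of the dKP hierarchy generated by the equation $S_{\bar z}=\theta(1-|z|)\bar z^sV(S_z)$, where $V$ is a polynomial of degree $M$, are classified for any number $N$ of times. They are algebraic in the spectral variable in the known range $N\leq (M+s+1)/(M-1)$. Beyond this range, the case $(M,s)=(2,0)$ is solved in terms of hyperelliptic integrals. In all other cases it is proved that, for almost all values of the times, neither the $S$-function nor the Lax function satisfies an algebraic differential equation in the spectral variable.
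\end{abstract}

\section{Introduction}

The quasiclassical $\bar\partial$-method \cite{KMR,KM1,KM2} obtains solutions of dispersionless integrable hierarchies from nonlinear Beltrami equations. Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{KMM} justified it for the dispersionless KP (dKP) hierarchy by means of quasiconformal mappings, assuming that a suitable solution of the $\bar\partial$-equation is given, and they used it to construct explicit solutions. All their examples belong to the family
\begin{equation}\label{dbar}
S_{\bar z}=\theta(1-|z|)\,\bar z^{\,s}\,V(S_z),
\end{equation}
where $\theta$ is the Heaviside function, $s\geq0$ is an integer and $V$ is a polynomial of degree $M\geq2$. Their construction starts from a polynomial $S|_{\bar z=0}$, and it yields solutions depending on $N$ times only if
\begin{equation}\label{bound}
N\leq\nu:=\frac{M+s+1}{M-1}.
\end{equation}
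For $s=0$ this allows at most three times. Later work has supplied generating equations and a $\tau$-function for the $\bar\partial$-method \cite{BKM,BK}, as well as other exact dKP solutions based on twistor equations \cite{GMM,MM} and on nonlinear Riemann--Hilbert problems \cite{MS}. To our knowledge, the solutions of \eqref{dbar} outside the range \eqref{bound} have not been determined.

The aim of this paper is to describe them for every $V$, $s$ and $N$. Solutions exist for all $N$ (Theorem \ref{exist}), and as functions of the spectral variable they fall into three classes.
\begin{description}
\item[1)] If $N\leq\nu$ they are algebraic, and they are of the form considered in \cite{KMM} (Theorem \ref{alg}).
\item[2)] If $N>\nu$ and $(M,s)=(2,0)$ they are given in closed form by hyperelliptic integrals, and in general they are not algebraic (Theorem \ref{hyp}). This extends Examples 1 and 3 of \cite{KMM} to any number of times.
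\item[3)] In all the remaining cases, for almost all values of the times, they satisfy no algebraic differential equation (Theorem \ref{main}).
\end{description}
Thus \eqref{bound} is the exact limit of algebraicity, and beyond it the general solution has a differentially algebraic closed form only for the quadratic equation with $s=0$.

The new results are 2) and 3). The existence proof is a standard use of the Cauchy operator, and our boundary relations \eqref{bdry} appear for $s=0$ in \cite{KMR}. In 2) we show that these relations have a polynomial invariant. The passage from such an invariant to a Cauchy integral is the device of Manakov and Santini \cite[Sections 2.1 and 3.3]{MS}. The proof of 3) uses a version of Lie's classification of pseudogroups in one variable. This idea is taken from Casale's approach \cite{C} to Ritt's theorem \cite{R}. A classification of a similar kind is known for walks in the quarter plane \cite{DHRS}.

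\section{The dKP hierarchy}

We follow the notation of \cite{KMM}. Let $\bt=(t_1,\ldots,t_N)$, with $x:=t_1$ and $N\geq2$. The first $N$ flows of the hierarchy are the equations
\begin{equation}\label{lax}
\frac{\partial z}{\partial t_n}=\frac{\partial\Omega_n}{\partial p}\frac{\partial z}{\partial x}-\frac{\partial\Omega_n}{\partial x}\frac{\partial z}{\partial p},\qquad \Omega_n:=(z^n)_+,
\end{equation}
for a \emph{Lax function} $z=p+\sum_{n\geq1}a_n(\bt)p^{-n}$, where $(\cdot)_+$ is the polynomial part in $p$. For $N\geq3$ the function $u:=2a_1$ then solves the dKP equation
\begin{equation}\label{dkp}
\Big(u_{t_3}-\frac32uu_x\Big)_x=\frac34u_{t_2t_2}.
\end{equation}
An \emph{$S$-function} is a function with an expansion
\begin{equation}\label{exp}
S=\sum_{n=1}^Nt_nz^n+\sum_{n\geq1}\frac{S_n(\bt)}{z^n},\qquad z\to\infty,
\end{equation}
such that $\partial S/\partial t_n=\Omega_n(p,\bt)$, where $p:=S_x$. In that case the inverse $z(p,\bt)$ of $p(z,\bt)$ solves \eqref{lax} (see \cite{TT,KMM}).

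An analytic function $g(z)$ is \emph{differentially algebraic} if $E(z,g,\ldots,g^{(n)})=0$ for some non-zero polynomial $E$ with complex coefficients. Otherwise it is \emph{differentially transcendental}. We use the classical fact that differentially algebraic functions are closed under algebraic operations, differentiation, integration, composition, inversion and analytic continuation. These notions will be applied, for fixed $\bt$, to $z(p)$ and to the restriction of $S$ to $|z|>1$.

\section{Quasiconformal mappings}

We may assume that $V$ is monic and that
\[
V(0)=V'(0)=0.
\]
Indeed, $V$ is made monic by rescaling $S$. A zero of $V'$ is moved to the origin by a translation of $x$. The constant term is removed by subtracting from $S$ a multiple of the function equal to $\bar z^{s+1}$ for $|z|\leq1$ and to $z^{-s-1}$ for $|z|\geq1$. We denote by $D$ the open unit disk and by $\Gamma$ its boundary, and we put
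\[
d:=s+2,\qquad \kappa:=\nu-1=\frac{d}{M-1}.
\]
Solutions of \eqref{dbar} are required to be continuous across $\Gamma$. We write $m:=S_z$ in $D$ and $f:=S_z$ outside $D$.

\begin{teh}\label{exist}
For every $N$ there is a ball $B\subset\C^N$ centred at the origin such that for $\bt\in B$ the problem \eqref{dbar}, \eqref{exp} has a unique solution with $m$ small in $C^{1,1/2}(\bar D)$. This solution is holomorphic in $\bt$ and is an $S$-function. The map $p=S_x$ is a quasiconformal homeomorphism of the plane, and $f=\sum nt_nz^{n-1}+O(|\bt|^2)$ uniformly for $|z|\geq1$.
\end{teh}

\begin{pf}
The Cauchy operator
\[
(Kg)(z):=\frac1\pi\iint_D\frac{g(\zeta)}{z-\zeta}\,\d A(\zeta)
\]
is bounded from $C^{1,1/2}(\bar D)$ to $C^{2,1/2}(\bar D)$ \cite[Theorem 1.32]{V}. The function $Kg$ is continuous on $\C$, satisfies $(Kg)_{\bar z}=g$ in $D$, is holomorphic outside $\bar D$ and vanishes at infinity. By Liouville's theorem our problem is therefore equivalent to
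\[
S=\sum_{n=1}^Nt_nz^n+K\big(\bar z^sV(m)\big),\qquad
m-\partial_zK\big(\bar z^sV(m)\big)=\sum_{n=1}^Nnt_nz^{n-1}.
\]
The left-hand side of the second equation is a polynomial map of the Banach algebra $C^{1,1/2}(\bar D)$, and its derivative at $0$ is the identity. The inverse function theorem gives a unique small solution $m=O(|\bt|)$, holomorphic in $\bt$.

On $\Gamma$ the function $K(\bar z^sV(m))$ has $C^2$ norm $O(|\bt|^2)$. Hence $\sum n|S_n|=O(|\bt|^2)$, so that $f$ is continuous up to $\Gamma$ and obeys the stated estimate. The same bounds applied to the $x$-derivative show that $p-z$ is $C^1$ up to $\Gamma$ on both sides, with gradient $O(|\bt|)$. Thus $p$ is an orientation-preserving bi-Lipschitz homeomorphism, and $\gamma:=p(\Gamma)$ is a $C^1$ Jordan curve. Let $D_+$ and $D_-$ be its interior and exterior.

In $D$ all the derivatives $\partial S/\partial t_n$, and in particular $p$, satisfy
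\begin{equation}\label{bel}
g_{\bar z}=\bar z^sV'(m)\,g_z.
\end{equation}
The chain rule and the theorems of Morera and Liouville give the following property.
\begin{description}
\item[(B)] A solution $g\in C^1(\bar D)$ of \eqref{bel} is a holomorphic function of $p\in D_+$. If $g$ extends continuously to $\C$, and the extension is holomorphic and $O(z^n)$ for $|z|>1$, then it is a polynomial in $p$ of degree at most $n$.
\end{description}
As $\partial S/\partial t_n=z^n+O(1/z)$, we conclude as in \cite{KMM} that $\partial S/\partial t_n=\Omega_n(p,\bt)$.
\end{pf}

From now on $B$ is reduced whenever necessary. Differentiation of \eqref{dbar} shows that $m$ solves \eqref{bel}, and then so does
\[
w:=z+\frac{\bar z^{\,d-1}}{d-1}V'(m).
\]
Hence $(w,m)$ are holomorphic functions of $p\in D_+$, while $(z,f)$ are holomorphic functions of $p\in D_-$. By setting $\bar z=1/z$ and differentiating $S$ along $\Gamma$ we find that on $\gamma$
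\begin{equation}\label{bdry}
f=m-\frac{V(m)}{z^d},\qquad w=z+\frac{V'(m)}{(d-1)z^{d-1}}.
\end{equation}
These formulas define two rational maps
\[
\pi_1(z,m):=(z,f),\qquad \pi_2(z,m):=(w,m),
\]
of degrees $M$ and $d$. Both have Jacobian $1-z^{-d}V'(m)$, so they are locally biholomorphic on
\[
U:=\{(z,m):\ z\neq0,\ z^d\neq V'(m)\}.
\]
The values of $(z,m)$ on $\gamma$ lie in $U$. A local inverse of $\pi_1$ extends them holomorphically to the outer side of $\gamma$, and a local inverse of $\pi_2$ extends them to the inner side. By Morera's theorem, $z$, $m$, $f$ and $w$ continue holomorphically in $p$ to a neighbourhood of $\gamma$, where \eqref{bdry} remains valid.

\section{Solutions of the dKP hierarchy}

We first identify the solutions in the range \eqref{bound}.

\begin{teh}\label{alg}
If $N\leq\nu$, then $S(z)$ and $z(p)$ are algebraic for all $\bt\in B$.
\end{teh}

\begin{pf}
Choose $C$ such that $|f|\leq C|\bt||z|^{N-1}$ for $|z|\geq1$ and $|m|\leq C|\bt|$ on $\Gamma$. Since $(N-1)(M-1)\leq d$, on the disk $|X|\leq2C|\bt||z|^{N-1}$ we have $z^{-d}V'(X)=O(|\bt|)$, uniformly for $|z|\geq1$. Thus $X\mapsto f+z^{-d}V(X)$ is a contraction of this disk. Its fixed point extends $m|_\Gamma$ to a holomorphic function on $|z|>1$ which is $O(z^{N-1})$, and \eqref{bdry} then extends $w$ to a function which is $O(z)$.

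By (B), $m$ and $w$ are polynomials in $p$ of degrees at most $N-1$ and $1$. Moreover $w$ is not constant, being close to $z$ on $\Gamma$. So $m=c_0'(w)$ for a polynomial $c_0$ of degree at most $N$, and the second relation \eqref{bdry} is an algebraic equation between $z$ and $p$. Finally, for a suitable constant term in $c_0$,
\[
S=c_0(w)+\frac{V(m)-mV'(m)}{(d-1)z^{d-1}},
\]
because by \eqref{bdry} both sides have differential $f\,\d z$.
\end{pf}

For $(M,s)=(2,0)$ we have $\nu=3$, and the equation is
\begin{equation}\label{quad}
S_{\bar z}=\theta(1-|z|)(S_z)^2.
\end{equation}
It can be solved with no restriction on the number of times.

\begin{teh}\label{hyp}
Let $N\geq3$. The solutions of \eqref{quad} given by Theorem \ref{exist} are parametrised by the polynomials $P(p)$ of degree at most $N-1$ which are close to $p^2$. For large $p$ they are given by
\begin{gather}
z(p)=p+\frac{1}{4\pi i}\oint_{|\xi|=1}\frac{\sqrt{P(\xi)}}{p-\xi}\,\d\xi,\label{zp}\\
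S=\frac{z\,(z^2-P(p))}{12}+\frac13\sum_{n=1}^N(3-n)\,t_n\,\Omega_n(p),\label{Sp}\\
n\,t_n=\frac{\delta_{n3}}4-\frac1{8\pi i}\oint_{|p|=2}\frac{P(p)\,z'(p)}{z(p)^n}\,\d p,\qquad 1\leq n\leq N,\label{tp}
\end{gather}
where $\sqrt{P(\xi)}$ is the branch close to $\xi$. The functions $z(p)$ and $S(z)$ are differentially algebraic. If $N\geq4$ and $P$ has $N-1$ distinct roots, neither of them is algebraic.
\end{teh}

\begin{pf}
The relations \eqref{bdry} read $f=m-m^2/z^2$ and $w=z+2m/z$. They imply
\begin{equation}\label{inv}
z^2-4f=\Big(z-\frac{2m}{z}\Big)^2=w^2-8m.
\end{equation}
The left-hand side is holomorphic in $D_-$ and the right-hand side in $D_+$. By (B) both are equal to the polynomial
\begin{equation}\label{P}
P(p)=\Big(z^2-4\sum_{n=1}^Nnt_nz^{n-1}\Big)_+,
\end{equation}
which is holomorphic in $\bt$ and reduces to $p^2$ at $\bt=0$. Near $\gamma$ we have
\[
Y:=\sqrt P=z-\frac{2m}z=2z-w.
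\]
Here $w$ is holomorphic in $D_+$, and $z-p$ is holomorphic in $D_-$ and vanishes at infinity. Cauchy's formula now gives \eqref{zp} with contour $\gamma$. The contour can be moved to the unit circle because $P$ has no zeros in $1/2\leq|p|\leq2$.

Formula \eqref{tp} extracts the coefficient of $z^{n-1}$ from $f=(z^2-P)/4$. Together with \eqref{zp}, it provides a holomorphic left inverse of the map $\bt\mapsto P$. As both spaces have dimension $N$, this map is biholomorphic near $\bt=0$.

Using $S_{\bar z}=m^2$ and $m_{\bar z}=2mm_z$ one checks that $3S-zm+\bar zm^2$ solves \eqref{bel}. On $\Gamma$ this function equals $3S-zf=\sum(3-n)t_nz^n+O(1/z)$. Hence (B) gives $3S-zf=\sum(3-n)t_n\Omega_n(p)$, which is \eqref{Sp}.

Since $2PY'=P'Y$, we have $2Pz'-P'z=Pw'-P'w/2$ near $\gamma$. This function is therefore entire, and by its growth it is a polynomial in $p$. So $z(p)$ satisfies a linear first-order equation, and by \eqref{Sp} the function $S(z)$ is also differentially algebraic.

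Suppose finally that $P$ has $N-1\geq3$ distinct roots. Two of them lie in $D_+$ and the others in $D_-$. Continuation around one root within $D_+$ fixes $w$ and takes $(z,Y)$ to $(z-Y,-Y)$. Continuation around one root within $D_-$ takes $(z,Y)$ to $(z,-Y)$. The two loops in succession take $(z,Y)$ to $(z+Y,Y)$, so $z(p)$ has infinitely many branches and is not algebraic. If $S(z)$ were algebraic, then $P(p)=z^2-4S'(z)$ would make $z(p)$ algebraic.
\end{pf}

According to \eqref{zp}, the coefficients of the Lax function are the periods
\begin{equation}\label{an}
a_n=\frac1{4\pi i}\oint_{|\xi|=1}\xi^{n-1}\sqrt{P(\xi)}\,\d\xi
\end{equation}
of the curve $Y^2=P(\xi)$, whose genus is in general $\lfloor N/2\rfloor-1$.

\medskip
\noindent{\bf Example 1.} Let $N=3$ and $P=e_2p^2+e_1p+e_0$. From \eqref{P} and \eqref{an} we get
\[
e_2=1-12t_3,\quad e_1=-8t_2,\quad e_0=e_2u-4x,\quad u=\frac{4e_0e_2-e_1^2}{8e_2^{3/2}}.
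\]
Therefore
\[
u=-\frac{4\big((1-12t_3)x+4t_2^2\big)}{(1-12t_3)^{3/2}\big(2-\sqrt{1-12t_3}\big)},
\]
which is the solution of Example 3 of \cite{KMM} after cancellation of common factors.

\medskip
\noindent{\bf Example 2.} The first new case is $N=4$, with $P=e_3p^3+e_2p^2+e_1p+e_0$. Now $a_1$ and $a_2$ are complete elliptic integrals, and \eqref{P} yields
\begin{gather*}
x=\frac{2e_2a_1+3e_3a_2-e_0}{4},\qquad t_2=\frac{3e_3a_1-e_1}{8},\\
t_3=\frac{1-e_2}{12},\qquad t_4=-\frac{e_3}{16},\qquad u=2a_1.
\end{gather*}
For each small $e_3$ this is a solution of \eqref{dkp}, parametrised by $(e_0,e_1,e_2)$ near $(0,0,1)$.

\section{Invariants of a pair of rational maps}

We now prepare the treatment of the remaining cases. Throughout this section $(M,d)\neq(2,2)$. If $V(m)=m^M$ and $q:=m^{M-1}/z^d$, the relations \eqref{bdry} become
\[
f=m(1-q),\qquad w=z(1+cq),\qquad c:=\frac{M}{d-1},
\]
so that
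\begin{equation}\label{phi}
\frac{f^{M-1}}{z^d}=\phi_1(q):=q(1-q)^{M-1},\qquad
\frac{m^{M-1}}{w^d}=\phi_2(q):=\frac{q}{(1+cq)^d}.
\end{equation}
Let $\mathcal H$ be the set of biholomorphic maps $h$ between domains of $\C$ such that $\phi_i\circ h=\phi_i$ for $i=1$ or $i=2$. We denote by $\mathcal Sh:=h'''/h'-\frac32(h''/h')^2$ the Schwarzian derivative.

\begin{lem}\label{proj}
There is no rational function $r$ such that
\begin{equation}\label{sch}
r(h)\,h'^2+\mathcal Sh=r\qquad\text{for all }h\in\mathcal H.
\end{equation}
\end{lem}

\begin{pf}
We have
\[
\phi_1'=(1-Mq)(1-q)^{M-2},\qquad \phi_2'=(1-Mq)(1+cq)^{-d-1}.
\]
Both maps have a simple critical point at $q_*:=1/M$, and their other critical points lie over $0$ or $\infty$. The preimage of $\{0,\infty\}$ is $\{0,1,\infty\}$ for $\phi_1$ and $\{0,-1/c,\infty\}$ for $\phi_2$. Put $\xi:=q-q_*$ and write $\phi_i-\phi_i(q_*)=\mathrm{const}\cdot\xi^2(1+\beta_i\xi+\cdots)$. Then
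\begin{equation}\label{beta}
\beta_1-\beta_2=\frac{2M}3\Big(\frac{d+1}{d}-\frac{M-2}{M-1}\Big)=\frac{2M\nu}{3d}\neq0.
\end{equation}

Suppose that $r$ exists, and let $A$ be the finite set consisting of $q_*$ and the poles of $r$ in $\C\setminus\{0\}$. By \eqref{sch}, of two finite non-critical points in a fibre of $\phi_i$, either both or neither are poles of $r$.

\emph{The point $1$ is not in $A$.} The real involutions $\iota_1$ of $[0,1]$ and $\iota_2$ of $(0,\infty)$ which preserve $\phi_1$ and $\phi_2$ are decreasing and fix $q_*$. Thus $\iota_1\iota_2$ is an increasing map of $(q_*,1]$ into $(q_*,1)$, and the orbit of $1$ is strictly decreasing. Each application of $\iota_i$ along this orbit joins non-critical points of $\phi_i$. If $1$ were a pole, $r$ would have infinitely many poles.

\emph{The fibres through $q_*$ lie in $A$.} Near $q_*$ we have $\iota_i(\xi)=-\xi-\beta_i\xi^2+\cdots$. The map $h=\iota_1\iota_2=\xi+(\beta_2-\beta_1)\xi^2+\cdots$ satisfies the equation in \eqref{sch}, since this equation is preserved under composition. If $r=a\xi^{-2}+O(\xi^{-1})$ with $a\neq0$, then $r(h)h'^2-r$ has residue $2a(\beta_2-\beta_1)\neq0$, whereas $\mathcal Sh$ is holomorphic. So $r$ does not have a pole of order exactly two at $q_*$.

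Now let $b\neq q_*$ satisfy $\phi_i(b)=\phi_i(q_*)$. Then $b$ is finite, non-zero and non-critical. There is a holomorphic map $h$ near $q_*$ with $h(q_*)=b$ and $\phi_i\circ h=\phi_i$, and it has a simple critical point at $q_*$. It satisfies \eqref{sch} in a punctured neighbourhood, and $\mathcal Sh=-\frac32\xi^{-2}+\cdots$. If $r$ were regular at $b$, it would have a double pole at $q_*$. Hence $b\in A$.

It follows that $A$ is a union of fibres of $\phi_1$ and also a union of fibres of $\phi_2$, and that it avoids $0$, $1$ and $\infty$. Consider
\[
F_i:=\prod_{v\in\phi_i(A),\ v\neq\infty}(\phi_i-v),\qquad i=1,2.
\]
The polynomial $F_1$ has a double zero at $q_*$ and simple zeros at the other points of $A$. Its degree is $n=|A|+1$, and $n\geq d$ because the fibre of $\phi_2$ through $q_*$ has $d-1$ points. On $\C\setminus\{-1/c\}$ the function $F_2$ has the same zeros as $F_1$ and no poles, and it is finite and non-zero at infinity. Therefore
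\[
F_1/F_2=\mathrm{const}\cdot(1+cq)^n.
\]
Take logarithmic derivatives at $q_*$. The factors with $v\neq\phi_i(q_*)$ do not contribute, and we obtain $\beta_1-\beta_2=nc/(1+cq_*)=nM/d$. By \eqref{beta},
\[
d\leq n=\frac23\Big(1+\frac d{M-1}\Big).
\]
For $M,d\geq2$ this forces $M=d=2$, which has been excluded.
\end{pf}

Let $q_0,q_1,\ldots$ stand for a function $q(\sigma)$ and its successive derivatives. The substitution $q\mapsto h(q)$ acts on functions of these variables by
\[
h^*F:=F\big(h(q_0),\,h'q_1,\,h'q_2+h''q_1^2,\ldots\big).
\]
The next proof contains the form of Lie's classification that we need (compare \cite{C}).

\begin{lem}\label{lie}
Let $\Phi\in\C(q_0)[q_1,q_2,\ldots]$ be non-zero, and suppose that for every $h\in\mathcal H$ there is a meromorphic function $\chi_h$ with $h^*\Phi=\chi_h(q_0)\Phi$. Then $\Phi=a(q_0)q_1^j$ for some rational function $a$ and some $j\geq0$.
\end{lem}

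\begin{pf}
Give $q_j$ the weight $j$. The reparametrisations $\sigma\mapsto\sigma+\epsilon\sigma^{k+1}$ define derivations
\[
L_k=\sum_{j>k}\frac{j!}{(j-k-1)!}\,q_{j-k}\frac{\partial}{\partial q_j},\qquad k\geq1,
\]
which commute with $h^*$, lower the weight by $k$ and satisfy $[L_k,L_1]=(k-1)L_{k+1}$. If $q_j$, with $j\geq2$, is the highest variable in a rational function $I$, then $L_{j-1}I=j!\,q_1\,\partial I/\partial q_j\neq0$. Hence a rational function annihilated by $L_1$ and $L_2$ depends only on $q_0$ and $q_1$.

The elements $F$ of $\C(q_0)[q_1,q_2,\ldots]$ with $h^*F=\chi_hF$ for all $h$ form a graded complex vector space $\mathcal V$, which is stable under the $L_k$. A non-zero homogeneous element of least weight is annihilated by all the $L_k$, so it has the form $F_0=a(q_0)q_1^j$. It suffices to show that $\mathcal V=\C F_0$.

Otherwise, take a homogeneous $F\in\mathcal V\setminus\C F_0$ of least weight. Then $L_kF\in\C F_0$ for all $k$. Thus $I:=F/F_0$ is homogeneous, non-constant and invariant under $\mathcal H$, and each $L_kI$ is a constant, which vanishes unless $I$ has weight $k$. Put $\Theta:=q_3/q_1-\frac32(q_2/q_1)^2$. We have
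\[
L_1(q_2/q_1)=2,\quad L_2(q_2/q_1)=0,\quad L_1\Theta=0,\quad L_2\Theta=6.
\]
Consequently, up to a constant factor, $I$ has one of the forms
\[
b(q_0)q_1^{\,l},\qquad \frac{q_2}{q_1}+b(q_0)q_1,\qquad \Theta+r(q_0)q_1^2,
\]
with $b$ and $r$ rational.

The total derivative $\partial_\sigma$ preserves invariance. In the first case we may suppose $l\neq0$, replacing $I$ by $\partial_\sigma I$ if necessary, and then $\partial_\sigma I/(lI)$ has the second form. If $I$ has the second form, then $\partial_\sigma I-I^2/2$ has the third. Since $h^*\Theta=\Theta+(\mathcal Sh)q_1^2$, invariance of a function of the third form is equation \eqref{sch}. This contradicts Lemma \ref{proj}.
\end{pf}

\section{Differentially transcendental solutions}

We return to a general polynomial $V$. Our main result is the following.

\begin{teh}\label{main}
Let $N>\nu$ and $(M,s)\neq(2,0)$. For all $\bt$ outside a countable union of proper analytic subsets of $B$, both $S(z)$ and $z(p)$ are differentially transcendental.
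\end{teh}

The idea is that, by analytic continuation, a differential equation for $f$ must be compatible with both $\pi_1$ and $\pi_2$. A scaling limit then replaces $V$ by $m^M$, and Lemma \ref{lie} excludes the limiting equation.

Let $J^n=\C^{2n+2}$ be the space of $n$-jets at $\sigma=0$ of parametrised holomorphic curves in $\C^2$, and let $J^n(U)$ be the set of jets based in $U$. For a smooth curve $\Sigma\subset\C^2$ we denote by $J^n(\Sigma)$ the set of jets of parametrised curves lying on $\Sigma$. The maps $\pi_i$ induce regular, locally biholomorphic maps $J^n(U)\to J^n$, denoted by the same letters. We call a subset of $J^n(U)$ \emph{saturated} if it is invariant under invertible reparametrisations, is a union of fibres of $\pi_1$, and is a union of fibres of $\pi_2$.

\begin{lem}\label{hom}
Let $V(m)=m^M$, $(M,d)\neq(2,2)$ and $N>\nu$. Let $Q$ be a non-zero polynomial on $J^n$ such that the zero set $\mathcal Y$ of $Q\circ\pi_1$ in $J^n(U)$ is saturated. Then $Q$ does not vanish identically on the jets of the curve $f=z^{N-1}$, $z\neq0$.
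\end{lem}

\begin{pf}
From \eqref{phi} we obtain three expressions for the same one-form:
\begin{equation}\label{lam}
\lambda:=zm\,\frac{1-Mq}{q}\,\d q=zf\,\d\log\phi_1(q)=wm\,\d\log\phi_2(q).
\end{equation}
Given a germ $q(\sigma)$ with $q_0\neq0,q_*$ and $q_1\neq0$, define its \emph{lifts} to be the curves $(z(\sigma),m(\sigma))$ in $U$ along which $m^{M-1}/z^d=q(\sigma)$ and $\lambda=\d\sigma$. They are given by
\[
zm=\eta:=\frac{q_0}{(1-Mq_0)q_1},\qquad z^{M+d-1}=\frac{\eta^{M-1}}{q_0},
\]
and they are permuted transitively by the group $G$ of maps $(z,m)\mapsto(\epsilon z,m/\epsilon)$ with $\epsilon^{M+d-1}=1$. Any curve in $U$ with $m\neq0$ and $\d q\neq0$ becomes a lift after reparametrisation.

Let $\mathcal R:=\C(q_0)[q_1^{\pm1},q_2,\ldots,q_{n+1}]$. Logarithmic differentiation of the above formulas shows that the value of $Q\circ\pi_1$ on the $n$-jet of a lift belongs to $\mathcal R[z^{\pm1}]$. Hence the product $\Psi$ of these values over all lifts belongs to $\mathcal R$. The $G$-orbit of a generic jet avoids $\mathcal Y$, and it still does so after reparametrisation. Therefore $\Psi\neq0$.

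Let $h\in\mathcal H$ and $\tilde q:=h(q)$, with $q_0$ generic. By \eqref{phi} and \eqref{lam}, if $(z,m)$ is a lift of $q$, then
\[
\Big(z,\ m\,\frac{1-q}{1-\tilde q}\Big)\quad(i=1),\qquad
\Big(z\,\frac{1+cq}{1+c\tilde q},\ m\Big)\quad(i=2)
\]
is a lift of $\tilde q$ with the same image under $\pi_i$. Since $\mathcal Y$ is saturated, $\Psi$ and $h^*\Psi$ have the same zeros for generic $q_0$ and $q_1\neq0$.

Let $\Phi\in\C(q_0)[q_1,\ldots,q_{n+1}]$ be the product of the distinct irreducible factors of $\Psi$ other than $q_1$. For generic $q_0$, the polynomials $\Phi$ and $h^*\Phi$ are square-free, are not divisible by $q_1$ and have the same zeros off $q_1=0$. So they are proportional. By Lemma \ref{lie}, $\Phi$ depends only on $q_0$, and thus $\Psi=a(q_0)q_1^j$.

On the preimage of the curve $f=z^{N-1}$ we have $\phi_1(q)=z^{(N-1)(M-1)-d}$, so $q$ is not constant. If $Q$ vanished on the jets of this curve, then $\Psi$ would vanish identically along a non-constant function $q(\sigma)$, which is impossible.
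\end{pf}

The fibres of $\pi_1$ and $\pi_2$ over our solution are described by the equations
\begin{align}
V(X)-z^dX+z^df&=0, && p\in D_-,\label{out}\\
X^d-wX^{d-1}+\frac{V'(m)}{d-1}&=0, && p\in D_+.\label{inn}
\end{align}
We say that $\bt$ is \emph{transitive} if the roots $X$ of each equation are generically distinct and are permuted transitively by continuation along loops in the indicated domain. This is an open condition on $\bt$, because it can be checked on finitely many loops in the $z$-plane which avoid the zeros of the discriminants.

\begin{lem}\label{sat}
Let $\bt$ be transitive. Suppose that $f$ satisfies an algebraic differential equation of order $n\geq0$ and total degree at most $\delta$, and none of lower order. Then there is a non-zero polynomial $Q$ on $J^n$, of degree bounded in terms of $n$ and $\delta$, which vanishes on the jets of the graph of $f$ and is such that the zero set of $Q\circ\pi_1$ in $J^n(U)$ is saturated.
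\end{lem}

\begin{pf}
The relations among $z,f,\ldots,f^{(n)}$ are generated by one irreducible polynomial, of degree at most $\delta$. Express $f',\ldots,f^{(n)}$ in it through the $\sigma$-derivatives of $z$ and $f$, and multiply by a power of $\dot z:=\d z/\d\sigma$ to obtain a polynomial $Q$ not divisible by $\dot z$. (For $n=0$ nothing has to be done.) Where $\dot z\neq0$, the quantities $z,f,\ldots,f^{(n)}$ and the first $n$ derivatives of $z(\sigma)$ are coordinates on $J^n$. Hence $\{Q=0\}$ is the Zariski closure of the set of jets of any piece of the graph of $f$.

Choose a small disk $\Delta$, centred on $\gamma$, on which $z(p)$ is injective, $V'(m)\neq0$, and both \eqref{out} and \eqref{inn} have simple roots. Let $\Sigma:=\{(z(p),m(p)):p\in\Delta\}$. Let $\mathcal Y$ be the Zariski closure of $J^n(\Sigma)$ in $J^n(U)$, and let $\mathcal X_i$ be that of $J^n(\pi_i\Sigma)$ in $J^n$. These sets are irreducible and invariant under reparametrisations, and $\mathcal X_1=\{Q=0\}$. It remains to prove that $\mathcal Y=\pi_i^{-1}(\mathcal X_i)$ for $i=1,2$. The inclusion $\subset$ is clear.

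The set $\pi_i^{-1}(\pi_i\Sigma)$ is a union of disks in $U$, and by transitivity each of them is an analytic continuation of $\Sigma$. A polynomial which vanishes on $J^n(\Sigma)$ vanishes on the jets of these disks as well. Therefore
\begin{equation}\label{incl}
\pi_i^{-1}\big(J^n(\pi_i\Sigma)\big)\subset\mathcal Y.
\end{equation}
Suppose that $\pi_i^{-1}(\mathcal X_i)\setminus\mathcal Y$ is not empty. Its image under $\pi_i$ is constructible, by Chevalley's theorem. It is also open in $\mathcal X_i$ for the usual topology, since $\pi_i$ is locally biholomorphic. So the image contains a non-empty Zariski open subset of $\mathcal X_i$, and hence it meets $J^n(\pi_i\Sigma)$. This contradicts \eqref{incl}.
\end{pf}

\begin{lem}\label{seq}
Let $N>\nu$. Every dense subset of $B$ contains a sequence of transitive points $\bt_k$ such that, for some $R_k\to+\infty$,
\begin{equation}\label{lim}
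R_k^{-\kappa}f(R_kz,\bt_k)\to z^{N-1}
\end{equation}
locally uniformly on $\C\setminus\{0\}$.
\end{lem}

\begin{pf}
Fix a small $x$ with $V'(x)\neq0$. For $\bt=(x,0,\ldots,0)$ we have $m=x$ and $w=z+b\bar z^{d-1}$ in $D$, where $b=V'(x)/(d-1)$. Equation \eqref{inn} becomes $X+bX^{1-d}=w$. The finite critical values of this rational function of $X$ lie in the disk $|w|<1/2$, which is contained in $w(D)$. So the monodromy of \eqref{inn} is transitive, at this point and at all nearby ones.

Now put $\bt(R):=(x,0,\ldots,0,R^{\nu-N}/N)$, which tends to $(x,0,\ldots,0)$ as $R\to\infty$. By Theorem \ref{exist}, $R^{-\kappa}f(Rz,\bt(R))\to z^{N-1}$. Since $M\kappa=d+\kappa$, after the substitution $(z,X)\mapsto(Rz,R^\kappa X)$ and division by $R^{M\kappa}$, equation \eqref{out} tends to
\begin{equation}\label{tri}
X^M-z^dX+z^{d+N-1}=0.
\end{equation}
In the torus $(\C^*)^2$ this curve is the preimage of the line $v_1-v_2=1$ under the map $(v_1,v_2)=(Xz^{1-N},X^Mz^{1-N-d})$. This map is an unramified covering of the torus, because $(N-1)(M-1)\neq d$. Loops on the line around $v_1=0$ and $v_2=0$ generate the fundamental group of the torus, so the preimage is smooth and connected.

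Thus the roots of \eqref{tri} are permuted transitively along finitely many loops in $\C^*$. The same loops, dilated by $R$, show that $\bt(R)$ is transitive for large $R$. Finally, take $R_k\to\infty$ and choose $\bt_k$ in the given dense set so close to $\bt(R_k)$ that transitivity and \eqref{lim} are preserved.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}}

Let $\mathcal E_{n,\delta}$ be the set of $\bt\in B$ for which the monomials of degree at most $\delta$ in $z,f,\ldots,f^{(n)}$ are linearly dependent. It is an analytic set, since it is defined by the identical vanishing in $z$ of a Wronskian. We claim that all these sets are proper.

Suppose that $\mathcal E_{n,\delta}=B$, with $n$ as small as possible. By Baire's theorem, the set of $\bt$ for which $f$ satisfies no equation of lower order is dense. Take $\bt_k$ in this set, and $R_k$, as in Lemma \ref{seq}, and apply Lemma \ref{sat} to each $\bt_k$.

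We now divide $z$ and $w$ by $R_k$, and $m$ and $f$ by $R_k^\kappa$. The relations \eqref{bdry} keep their form, with $V$ replaced by
\[
V_k(m):=R_k^{-M\kappa}V(R_k^\kappa m)\to m^M.
\]
Let $\pi_i^k$, $U_k$ correspond to $V_k$, and let $\pi_i^\infty$, $U_\infty$ correspond to $m^M$. We obtain polynomials $Q_k$ of bounded degree which vanish on the jets of the rescaled graphs, and such that the zero sets $\mathcal Y_k$ of $Q_k\circ\pi_1^k$ in $J^n(U_k)$ are saturated. After normalising their coefficients and passing to a subsequence, $Q_k\to Q\neq0$. By \eqref{lim}, $Q$ vanishes on the jets of $f=z^{N-1}$.

The zero set $\mathcal Y$ of $Q\circ\pi_1^\infty$ in $J^n(U_\infty)$ is saturated. Indeed, let $a\in\mathcal Y$ and $b\in J^n(U_\infty)$ satisfy $\pi_i^\infty(a)=\pi_i^\infty(b)$. As $Q\circ\pi_1^\infty\not\equiv0$, Hurwitz's theorem provides $a_k\in\mathcal Y_k$ with $a_k\to a$. As $\pi_i^\infty$ is locally biholomorphic at $b$, there are $b_k\to b$ with $\pi_i^k(b_k)=\pi_i^k(a_k)$. Then $b_k\in\mathcal Y_k$, and so $b\in\mathcal Y$. Invariance under reparametrisations follows in the same way, by reparametrising the $a_k$. This contradicts Lemma \ref{hom} and proves the claim. Hence $f$, and with it $S$, is differentially transcendental outside the union of the sets $\mathcal E_{n,\delta}$.

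For the Lax function, consider the analogous analytic sets defined by $p(z)$. To see that they are proper it is enough to find one $\bt$ for which $z(p)$ is differentially transcendental. The transitive points form a non-empty open set, so we can choose a transitive $\bt$ for which $f$ is differentially transcendental. Suppose that $z(p)$ is differentially algebraic. All the roots of \eqref{inn} are analytic continuations of $z(p)$, so they are differentially algebraic, and so is their product $\pm V'(m(p))/(d-1)$. The same then holds for $m(p)$ and, by \eqref{bdry}, for $f$ as a function of $p$. Composition with $p(z)$ shows that $f(z)$ is differentially algebraic, a contradiction. (QED)

\medskip
\noindent{\bf Example 3.} For the equation
\[
S_{\bar z}=\theta(1-|z|)(S_z)^3
\]
we have $\nu=2$. Its solution with times $(x,t_2)$ is the algebraic one of Example 2 of \cite{KMM}. By Theorem \ref{exist} it extends to the time $t_3$, and so it gives a solution of the dKP equation \eqref{dkp}. By Theorem \ref{main}, for almost all small $(x,t_2,t_3)$ its Lax function cannot be obtained from algebraic functions by any finite sequence of quadratures, solutions of algebraic ordinary differential equations, compositions and inversions.

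\medskip
An exceptional set cannot be avoided in Theorem \ref{main}, since the solution is algebraic whenever $t_n=0$ for all $n>\nu$. The theorem concerns the spectral variable only, and makes no assertion about $u$ as a function of the times. The equations with $z$-dependent coefficients, which are also allowed in \cite{KMM}, are not covered here: their characteristics need not be algebraic, whereas our argument uses the rationality of $\pi_2$.

\end{document}
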